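\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\declaretheorem[numberwithin=section]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hb}{h_{\mathrm{box}}}
\DeclareMathOperator{\dens}{dens}

\title{Tilings by Coprime Boxes Need Not Be Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subshift is universal if it models every free ergodic action of smaller entropy. For tilings by boxes, universality requires the sidelengths in each direction to be coprime. Chandgotia and Meyerovitch showed that this suffices for actions of small enough entropy, and that domino tilings of the plane are universal. We show that coprimality does not imply universality in any dimension $d\geq2$. For every $\epsilon>0$ we give seven coprime rectangles such that every ergodic tiling with more than an $\epsilon$ fraction of the topological entropy distinguishes even rows from odd rows. Their tilings of boxes also carry at most an $\epsilon$ fraction of the entropy. The obstruction comes from Conway--Lagarias--Thurston cocycles with values in free products of cyclic groups. In the other direction, for planar tile sets without the divisibility that produces these cocycles, tilings of boxes carry all the entropy.
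\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $\Z^d$ subshift $X$ is \emph{universal} if every free ergodic probability preserving $\Z^d$ action of entropy less than $\htop(X)$ is isomorphic to $X$ with some invariant measure. This paper concerns the subshift $X(\R)$ of tilings by a finite set $\R$ of boxes with integer sidelengths. There is one evident obstruction to its universality. If the sidelengths in some direction have a common factor $g>1$, then the tiles on any line in that direction begin in a single residue class modulo $g$, so $X(\R)$ has no mixing measure. The set $\R$ is \emph{coprime} if this happens in no direction.

\begin{question}\label{q:main}
Is $X(\R)$ universal whenever $\R$ is coprime?
\end{question}

For $d=1$ the answer is yes, by Krieger's theorem \cite{Kr}. Robinson and \c{S}ahin \cite{RS} extended Krieger's theorem to $\Z^d$ under a strong mixing assumption, and Quas and \c{S}ahin \cite{QS} showed that topological mixing is not enough. Tiling spaces often fail the strong assumption, but coprimality gives a lot of flexibility. Prikhod'ko \cite{Pr} and \c{S}ahin \cite{Sa} proved that every free ergodic action can be tiled by any coprime set. Chandgotia and Meyerovitch \cite{CM} made the tiling map injective when the entropy is sufficiently small in terms of $\R$, and proved universality for dominoes in the plane. Chandgotia and Unger \cite{CU} constructed Borel tilings for all coprime sets, and Borel embeddings of free parts of subshifts, up to the full entropy, for dominoes in all dimensions.

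These works leave Question \ref{q:main} open. Their embeddings are assembled from tilings of boxes, so they also raise the question whether the growth rate $\hb(\R)$ of the number of such tilings always equals $\htop(X(\R))$, as it does for dominoes. We answer both questions in the negative.

A \emph{parity function} for an invariant measure $\mu$ on a $\Z^2$ subshift is a measurable map $f$ to $\Z/2\Z$ such that $f(\sigma^ux)=f(x)+u_2$ almost surely, for all $u=(u_1,u_2)\in\Z^2$. A weakly mixing measure has no parity function.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $\epsilon>0$ there is a coprime set $\R$ of seven boxes in $\mathbb R^2$ such that $\htop(X(\R))>0$ and
\begin{enumerate}
\item every ergodic measure $\mu$ on $X(\R)$ with $h(\mu)>\epsilon\,\htop(X(\R))$ has a parity function;
\item $\hb(\R)\leq\epsilon\,\htop(X(\R))$.
\end{enumerate}
\end{restatable}

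\begin{restatable}{corollary}{maincor}\label{cor:main}
For every $d\geq2$ there is a coprime set $\R$ of seven boxes in $\mathbb R^d$ for which $X(\R)$ is not universal.
\end{restatable}

Our starting point is an idea of Chandgotia and Thorat \cite{CT}. Call a planar set $\R$ \emph{$(a,b)$-obstructed}, where $a,b>1$, if each of its boxes has width divisible by $a$ or height divisible by $b$. Then $X(\R)$ has a cocycle with values in $\Z/a\Z*\Z/b\Z$. Chandgotia and Thorat showed that on a strongly irreducible subshift such a cocycle is confined to a single axis of the group. From this they deduced that obstructed sets have no stationary finitely dependent tilings.

We use a weaker form of this rigidity, which holds under any ergodic measure: in every direction of a half-plane where the cocycle grows, it escapes to the same end of the group. Our tiles are obstructed in three different ways. The level lines of the first cocycle keep the parity of the second coordinate constant. We show that entropy forces one of the other two cocycles to grow linearly along these lines. The end to which it escapes then records a parity for the whole tiling.

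For the second question, an obstruction of this kind is necessary.

\begin{restatable}{theorem}{positivethm}\label{thm:positive}
Let $\R$ be a finite set of boxes in $\mathbb R^2$ which is not $(a,b)$-obstructed for any $a,b>1$. Then $\hb(\R)=\htop(X(\R))$.
\end{restatable}

Section \ref{s:background} recalls the cocycles and introduces the seven boxes. Section \ref{s:cocycles} proves the rigidity statement. Section \ref{s:contours} studies the level lines, and Section \ref{s:windows} shows that their structure leaves few choices for the tiling. Theorem \ref{thm:main} is proved in Section \ref{s:proof} and Theorem \ref{thm:positive} in Section \ref{s:positive}. Section \ref{s:open} lists open questions.

\subsection*{Notation}
A \emph{cell} is a unit square with integer vertices. Rows and columns consist of cells, and two regions \emph{meet} if they share a cell. For $g$ in a free product of two groups, $|g|$ is the number of syllables in the reduced form of $g$, and a \emph{prefix} of $g$ is the product of some initial syllables. The identity is $e$. The letter $C$ denotes absolute constants, which may change from line to line.

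\section{Background and the set of tiles}\label{s:background}

\subsection{Tilings and entropy}
Tiles are integer translates of the boxes in $\R$. We view a tiling as a configuration by recording, at each cell, the box which covers it and the position of the cell in that box. If $N(F)$ is the number of tilings of a box $F$ and $|F|$ is its area, then
\[\hb(\R)=\sup_F\frac{\log N(F)}{|F|}\leq\htop(X(\R)).\]

\subsection{Cocycles}
Let $\R$ be $(a,b)$-obstructed and let $\Gamma=\langle h,v\mid h^a,v^b\rangle$. The following construction is due to Kenyon and Kenyon \cite{KK}, after Conway and Lagarias \cite{CL} and Thurston \cite{Th}. See \cite{Ei,CT,Tho} for more on cocycles of tiling spaces.

Cut each box of $\R$, in a fixed way, into $a\times1$ bars or into $1\times b$ bars. Given $x\in X(\R)$ and $u\in\Z^2$, walk from the origin to $u$ along sides of bars. Read $h^{\pm1}$ for each step east or west, and $v^{\pm1}$ for each step north or south. The product $c(x,u)\in\Gamma$ does not depend on the walk, and
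\begin{equation}\label{eq:cocycle}
c(x,u+u')=c(x,u)\,c(\sigma^ux,u'),\qquad |c(x,u)|\leq3\|u\|_1.
\end{equation}
If $b$ is even, let $\pi:\Gamma\to\Z/2\Z$ send $h$ to $0$ and $v$ to $1$. Then $\pi(c(x,u))=u_2 \bmod 2$.

\subsection{The seven boxes}\label{ss:tiles}
Let $k$ be a sufficiently large odd integer, and put
\[m=k^{50},\qquad m_0=m,\quad m_1=m+2,\quad m_2=m+4,\qquad M=m_0m_1m_2.\]
The $m_i$ are odd and pairwise coprime. Choose integers $p,q,r\in[M,2M)$ with
\[(p,q,r)\equiv(1,0,0)\bmod m_0,\quad(p,q,r)\equiv(0,0,1)\bmod m_1,\quad(p,q,r)\equiv(1,-1,0)\bmod m_2.\]
The set $\R_k$ consists of the square $E=M^3\times M^3$ and the following boxes, written as width $\times$ height:
\begin{align*}
A_1&=q\times2p,&A_2&=r\times2(p+q+r),&A_3&=(q+r)\times2(p+q),\\
B_1&=p\times2q,&B_2&=(p+q+r)\times2r,&B_3&=(p+q)\times2(q+r).
\end{align*}
It is coprime because $\gcd(2p,2r,M)=1$. Copies of $A_1,A_2,A_3,E$ are \emph{$A$-tiles}, and the other tiles are \emph{$B$-tiles}. Widths of $A$-tiles and heights of $B$-tiles are multiples of $m_0$. All sides have length at least $M$.

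\begin{lemma}\label{l:arith}
\begin{enumerate}
\item If the widths of some tiles add up to a multiple of $m_0$ smaller than $mM$, then they are all $A$-tiles. If their heights do, then they are all $B$-tiles.
\item If $\alpha p+\beta q+\gamma r=0$ for integers with $|\alpha|,|\beta|,|\gamma|<m$, then $\alpha=\beta=\gamma=0$.
\item Let $j\in\{1,2\}$. If the widths of some tiles add up to a multiple of the width of $A_j$ smaller than $mM$, then they are all copies of $A_j$. The same holds for heights and $B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The square $E$ is too large to occur in (1) or (3). For (1), each $B$-tile has width $1$ modulo $m_0$, and there are fewer than $m$ tiles. Each $A_i$ has height $2$ modulo $m_0$, and in the statement about heights there are fewer than $m/2$ tiles. For (2), reduce modulo $m_0$ and $m_1$ to get $\alpha=\gamma=0$. For (3), use (2) to compare the coefficients of $p,q,r$, which are nonnegative for every tile.
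\end{proof}

\begin{lemma}\label{l:lower}
We have $M^2\,\htop(X(\R_k))\geq(\log2)/72$.
\end{lemma}
\begin{proof}
Let $s=p+q+r$, and remove the corner $[0,p]\times[0,2p]$ from $[0,s]\times[0,2s]$. The resulting L-shape has two tilings:
\begin{itemize}
\item $A_1,B_3,A_2$ with lower left vertices $(p,0)$, $(0,2p)$, $(p+q,0)$;
\item $B_1,A_3,B_2$ with lower left vertices $(0,2p)$, $(p,0)$, $(0,2p+2q)$.
\end{itemize}
Its translates by the lattice generated by $(s,-2p)$ and $(-p,2s)$ tile the plane. Its area is less than $72M^2$.
\end{proof}

The congruences show that $\R_k$ is $(m_0,m_0)$-obstructed, $(m_1,2m_2)$-obstructed and $(m_2,2m_1)$-obstructed. Let $c_0,c_1,c_2$ be the respective cocycles. The table gives the word read eastwards along a horizontal side of an $A$-tile, or northwards along a vertical side of a $B$-tile.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc|ccc}
&A_1&A_2&A_3&E&B_1&B_2&B_3\\\hline
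c_0&e&e&e&e&e&e&e\\
c_1&e&h&h&e&v^{-2}&e&v^{-2}\\
c_2&h^{-1}&e&h^{-1}&e&e&v^{2}&v^{2}
\end{array}
\end{equation}

\subsection{Densities}
Fix an invariant measure on $X(\R_k)$. Suppose that a set $Z$ of objects, each attached to a lattice point, depends measurably and equivariantly on the tiling. Its \emph{density} $\dens Z$ is $M^2$ times the expected number of objects attached to the origin. For example, the tiles have density at most $1$. Equivariant bijections preserve density, by the mass transport principle.

\section{Cocycles under ergodic measures}\label{s:cocycles}

We first bound the cancellation in a word which is mostly positive in one of the factors.

\begin{lemma}\label{l:cancel}
Let $w\in G_1*G_2$ be a product of $N$ terms, taken alternately from $G_1$ and $G_2$, some of which may equal $e$. Suppose that at most $t$ of the $G_2$-terms equal $e$. Suppose also that all but $J$ of the $G_1$-terms are written as positive powers of one element of order at least $m$, with exponents adding up to at most $s$. Then
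\[|w|\geq N-2t-4(J+s/m).\]
\end{lemma}
\begin{proof}
Reduce the word by repeatedly deleting a trivial term and multiplying its neighbours. Each deletion lowers the number of terms by at most two. A deleted $G_1$-term is a product of original terms which either includes an exceptional term or has total exponent at least $m$. Different deletions use different original terms, so at most $J+s/m$ terms of $G_1$ are deleted. A deleted $G_2$-term is either original or was formed in one of these deletions. Hence at most $t+J+s/m$ terms of $G_2$ are deleted.
\end{proof}

The next proposition takes the place of the rigidity theorem of \cite{CT}. Convergence of cocycles with positive drift to the boundary is a classical phenomenon (see \cite{KM}). We need that the limit is locally independent of the direction.

\begin{proposition}\label{p:rigid}
Let $\R$ be $(a,b)$-obstructed with $b$ even, and let $\mu$ be an ergodic measure on $X(\R)$ with no parity function. Then almost every $x$ has the following property. If $z_0,z_1,\dots$ are lattice points whose second coordinates have the same parity, and each segment $[z_t,z_{t+1}]$ is a side of a tile of $x$, then $|c(x,z_t)|=o(t)$.
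\end{proposition}
\begin{proof}
\textbf{Step 1: the drift.} By Kingman's theorem, $\Phi(u)=\lim_n|c(x,nu)|/n$ exists almost surely for each $u\in\Z^2$. By \eqref{eq:cocycle} the limit is invariant under all shifts, so it equals the constant $\lim_n\mathbb E|c(\cdot,nu)|/n$. Thus $\Phi$ extends to a seminorm on $\mathbb R^2$. Approximating all directions by finitely many rational ones and using \eqref{eq:cocycle}, we get
\begin{equation}\label{eq:shape}
|c(x,u)|=\Phi(u)+o(\|u\|_1)\quad\text{almost surely.}
\end{equation}

\textbf{Step 2: the ends.} The open cone $\{\Phi>0\}$ has at most two components. Let $U$ be one of them. Write $u\to U$ if $\|u\|_1\to\infty$ while $u/\|u\|_1$ stays in a compact subset of $U$.

Two far points with directions in such a subset are joined by a lattice path of far points with directions in a larger compact subset of $U$. By \eqref{eq:shape}, $|c(x,\cdot)|$ is large all along this path. One step multiplies the cocycle on the right by an element of length at most $3$, so a long prefix is constant along the path. Hence, as $u\to U$, the prefixes of $c(x,u)$ stabilize to those of an infinite reduced word $\xi_U(x)$. By \eqref{eq:cocycle},
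\[\xi_U(x)=c(x,u)\,\xi_U(\sigma^ux)\qquad\text{for all }u\in\Z^2.\]
Apart from finitely many, the prefixes of $\xi_U(x)$ are therefore the prefixes of $\xi_U(\sigma^ux)$ multiplied on the left by $c(x,u)$. So the event that $\pi$ takes a single value $f(x)$ on all long prefixes of $\xi_U(x)$ is invariant, and on it $f(\sigma^ux)=f(x)+u_2$. Since $\mu$ is ergodic and has no parity function, this event is null.

\textbf{Step 3: the paths.} Put $g_t=c(x,z_t)$ and suppose that $\limsup|g_t|/t>0$. Since $\|z_t\|_1=O(t)$, equation \eqref{eq:shape} gives a component $U$ and a subsequence along which $z_t\to U$. Let $g$ be a prefix of $\xi_U(x)$ longer than $g_0$, and take the first $t$ for which $g$ is a prefix of $g_t$. Now $g_{t-1}$ is $g_t$ multiplied on the right by a power of $h$ or of $v$, so every proper prefix of $g_t$ is a prefix of $g_{t-1}$. Thus $g=g_t$. As $\pi(g_t)$ does not depend on $t$, the tiling $x$ lies in the null event of Step 2.
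\end{proof}

\section{Contours of the tilings}\label{s:contours}

In Sections \ref{s:contours}--\ref{s:proof} the tile set is $\R_k$, and $\mu$ is an invariant measure on $X(\R_k)$. A segment is \emph{lined} on a given side if it is a union of entire sides of tiles lying on that side.

\subsection{Corners and runs}
A \emph{foot} is a point which is the lower right vertex of an $A$-tile and the lower left vertex of a $B$-tile. Its \emph{run} is the longest segment going north from it which is lined on the east by $B$-tiles. The \emph{outer side} of this run is the west.

A \emph{knee} is a point which is the lower left vertex of an $A$-tile and the upper left vertex of a $B$-tile. Its run is the longest segment going east from it which is lined on the north by $A$-tiles. The outer side of this run is the south.

These are the \emph{corners} of the northeast class. Reflecting the definitions in the axes gives feet and knees of three further classes. Thus there is a corner whenever an $A$-tile and a $B$-tile have a common vertex and occupy adjacent quadrants at it. Corners at the same point formed by different pairs of tiles are regarded as different.

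It suffices to give proofs for the northeast class. The arguments for knees are obtained from those for feet by exchanging the two coordinates together with the letters $A$ and $B$.

\begin{lemma}\label{l:run}
Let $z$ be a corner.
\begin{enumerate}
\item Suppose that $z'$ lies on the run of $z$ and that its distance from $z$ is a positive multiple of $m_0$ smaller than $mM$. Then $z'$ is interior to a side of a tile lying on the outer side of the run.
\item If the run is shorter than $mM$, then its endpoint $z^+$ is a corner of the same class, and only two tiles have a vertex there. It is a knee if $z$ is a foot, and a foot if $z$ is a knee. The map $z\mapsto z^+$ is injective.
\item For $1\leq\Lambda\leq m$, the corners whose run has length at least $\Lambda M$ have density at most $C/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a foot. If (1) failed, then $[z,z']$ would be lined on the west, starting with an $A$-tile. This contradicts Lemma \ref{l:arith}(1).

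Part (1) applies to the top of each $B$-tile of the run at distance less than $mM$ from $z$. In particular no other foot of this class lies on that part of the run, which gives injectivity. At $z^+$, part (1) shows that the tile above the last $B$-tile has its lower left vertex at $z^+$. It is an $A$-tile because the run is maximal. This proves (2).

For (3), attach to each such foot the $M\times\Lambda M$ rectangle to the east of the initial part of its run. If two of these rectangles overlapped, the two runs would share a tile, and one foot would lie on the run of the other at distance less than $mM$. So the rectangles are disjoint.
\end{proof}

We call $z^+$ the \emph{successor} of $z$, and $z$ the \emph{predecessor} of $z^+$. Successive runs form a monotone staircase. Since successors have the same density as the corners which have a successor,
\begin{equation}\label{eq:nopred}
\dens\{\text{corners with no predecessor}\}\leq C/m.
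\end{equation}
A corner is \emph{$n$-good} if it has $n$ iterated successors and $n$ iterated predecessors, and the $2n$ runs joining these corners have length at most $n^2M$. By Lemma \ref{l:run}(3), the corners with longer runs have density at most $C/n^2$. As in \eqref{eq:nopred}, so do the corners which do not end a run of length at most $n^2M$. By injectivity,
\begin{equation}\label{eq:good}
\dens\{\text{corners which are not $n$-good}\}\leq C/n\qquad(n\leq k^{11}).
\end{equation}

\subsection{Contours}
An \emph{edge} is a horizontal side of an $A$-tile or a vertical side of a $B$-tile. Sides of different tiles are different edges. Direct each edge so that it starts at the lower left or the upper right vertex of its tile.

At a vertex of the tiling, either two tiles in adjacent quadrants have a vertex or four tiles do. In the first case pair the two tiles. In the second, pair the upper two and pair the lower two. In each pair an edge of one tile ends and an edge of the other starts, and we let the latter follow the former. This splits the edges into closed or bi-infinite directed paths, the \emph{contours}.

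By \eqref{eq:table}, $c_0(x,\cdot)$ is constant on the vertices of a contour. So is the parity of the second coordinate, since $B$-tiles have even heights.

A contour changes between horizontal and vertical edges only at corners. Cutting it at these \emph{turning points} divides it into \emph{legs}. A leg may double back on itself. By Lemma \ref{l:run}, however, every $1$-good corner is a turning point, and its run is a leg.

Both tiles of a foot meet the $M$ rows adjacent to the foot on their side. A $k^{11}$-good foot is \emph{essential} if its contour crosses one of these $M$ rows exactly once.

\begin{lemma}\label{l:essential}
The $k^{11}$-good feet which are not essential have density at most $Ck^{-11}$. A contour traverses the runs of all its essential feet in the same direction.
\end{lemma}
\begin{proof}
Suppose that a contour crosses one row exactly once, northwards, and another row exactly once, southwards. Then it is bi-infinite. Its early part is below the first row and above the second, and its late part is above the first and below the second. This is impossible, which proves the second statement.

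For the first, fix a row and list its $B$-tiles from west to east as $(U_j)$. Let $\beta_j$ be the second coordinate of the bottom of $U_j$, modulo $m_0$. Walk along the bottoms of the tiles of the row and the vertical segments joining them. For $c_0$ we read $h$ under each $U_j$, and $v^{\beta_j-\beta_{j-1}}$ between $U_{j-1}$ and $U_j$. Call the pair $(j-1,j)$ a \emph{change} if $\beta_{j-1}\neq\beta_j$. Call a nonempty interval $[l,l']$ of indices \emph{null} if
\[h\,v^{\beta_{l+1}-\beta_l}\,h\cdots v^{\beta_{l'}-\beta_{l'-1}}\,h\in\langle v\rangle.\]
A null interval with $s$ elements has $s\geq m$, as one sees in the abelianization. If it contains $\tau$ changes, Lemma \ref{l:cancel} gives $1\geq2\tau+1-4s/m$. So at most $2s/m+2\leq4s/m$ changes intersect it.

Any finite family of intervals has a subfamily with the same union which covers no point more than twice. Apply this to the null intervals of bounded size in a long part of the row, and then let the bound tend to infinity. We find that the expected number of changes which intersect a null interval is at most $8/(mM)$ per unit length.

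Put $n=k^{11}$. Let $z$ be an inessential $n$-good foot of the northeast class, and consider one of its $M$ rows. Let $U_j$ be the $B$-tile of $z$. We claim that one of the following holds:
\begin{enumerate}
\item[(a)] the row has no $B$-tile within distance $nM/3$ to the west of $U_j$;
\item[(b)] $(j-1,j)$ is a change which intersects a null interval.
\end{enumerate}

Suppose that (a) fails. The $n$ runs preceding $z$ extend more than $nM/3$ to the west. So some column meets both $U_{j-1}$ and an $A$-tile $T$ lining one of these runs. The tile $T$ is below $U_{j-1}$, and its bottom is at height $\beta_j$ modulo $m_0$. The bottoms of $T$ and $U_{j-1}$ are at most $(n^3+1)M<mM$ apart. Lemma \ref{l:arith}(1), applied to the tiles of the column between these two heights, shows that $\beta_{j-1}\neq\beta_j$.

The contour of $z$ contains the left side of $U_j$. It crosses the row along some other side of a $B$-tile, where $c_0$ has the same value. This is not the right side of $U_{j-1}$, since $(j-1,j)$ is a change. So the $B$-tiles between the two crossings form a null interval which starts at $j$ or ends at $j-1$. This proves the claim.

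Tiles satisfying (a) occur at most $3/(nM)$ times per unit length. Each foot under consideration is counted in $M$ rows, so these feet have density at most $C(1/n+1/m)$.
\end{proof}

\subsection{The other two cocycles along contours}
Say that $\mu$ is \emph{flat along contours} if almost surely
\[|c_1(x,z_t)|+|c_2(x,z_t)|=o(t)\]
whenever $z_0,z_1,\dots$ are successive vertices of a contour of $x$. By Proposition \ref{p:rigid}, every ergodic measure with no parity function is flat along contours.

Put $K=k^8$. A $K$-good corner is \emph{pure} if there is $j\in\{1,2\}$ such that all the tiles lining its $2K$ runs are copies of $A_j$ or $B_j$. Otherwise it is \emph{mixed}. Here the lining tiles of a run are those in its definition.

\begin{proposition}\label{p:mixed}
If $\mu$ is flat along contours, then the mixed corners have density at most $Ck^{-3}$.
\end{proposition}
\begin{proof}
Fix $i\in\{1,2\}$, and call a tile \emph{visible} if its entry in the row $c_i$ of \eqref{eq:table} is not $e$. Call a $K$-good corner \emph{$i$-mixed} if the tiles lining its $2K$ runs include a visible $A$-tile and a visible $B$-tile. The square $E$ is too large to line these runs. By the table, $A_j$ and $B_{j'}$ are both visible for some $i$ unless $j=j'\in\{1,2\}$. So it suffices to bound the density of $i$-mixed corners.

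Call a leg \emph{tame} if it is the run of a $k^{11}$-good knee or of an essential foot, and \emph{wild} otherwise. By \eqref{eq:good} and Lemma \ref{l:essential}, the turning points at the ends of wild legs have density at most $Ck^{-11}$. Tame vertical legs of one contour all have the same direction. Adjacent tame legs are successive runs, so horizontal legs joined by a sequence of tame legs have the same direction.

Take $n$ consecutive edges of a contour, going round repeatedly if it is closed. Suppose that they contain $J$ wild legs, where the first and last pieces count as wild, and that they pass through $Z$ corners which are $i$-mixed. Write their $c_i$-word $w$ as follows. A wild leg gives one symbol, possibly trivial, in $\langle h\rangle$ if it is horizontal and in $\langle v\rangle$ if it is vertical. A tame leg gives one symbol for each of its visible tiles. Multiply adjacent symbols from the same factor, and let $N$ be the number of resulting terms.

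A $\langle v\rangle$-term with no wild symbol is a positive power of one fixed element $v^{\pm2}$, whose order is at least $m$. An $\langle h\rangle$-term with no wild symbol is a product of equal symbols $h^{\pm1}$, so it is trivial only if there are at least $m$ of them. Lemma \ref{l:cancel}, with $t\leq J+n/m$ and $s\leq n$, gives
\[N\leq|w|+6(J+n/m).\]
Among the $2K$ legs around an $i$-mixed corner, either one is wild or a new term begins in one. Therefore
\[Z\leq CK(N+J)\leq CK(|w|+J+n/m).\]

Passing to the next edge is an equivariant bijection. So it induces a transformation which preserves the natural finite measure on pairs consisting of a tiling and an edge starting at the origin. Divide the last inequality by $n$ and apply Birkhoff's theorem. Since $|w|=o(n)$, integration shows that the $i$-mixed corners have density at most $CK(k^{-11}+1/m)\leq Ck^{-3}$.
\end{proof}

\section{Windows which are determined by their boundary}\label{s:windows}

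The two lemmas of this section are deterministic. The first says that a pure staircase reproduces itself on both sides.

\begin{lemma}\label{l:propagate}
Let $z$ be a pure corner which is also $k^3$-good. Suppose that every corner within distance $2K^3M$ of $z$ has a predecessor. Then there is $j\in\{1,2\}$ such that every cell of $z+[-kM,kM]^2$ is covered by a copy of $A_j$ or $B_j$.
\end{lemma}
\begin{proof}
Assume that $z$ is of the northeast class. Let $S_0$ be the staircase formed by its $2K$ runs, and let $j$ be as in the definition of purity.

Consider any translate $S$ of a part of $S_0$ which lies along sides of tiles. Say that $S$ has a \emph{layer} on its northwest side if all its horizontal pieces are lined on the north by copies of $A_j$, or all its vertical pieces are lined on the west by copies of $B_j$. Define layers on the southeast side likewise. Thus $S_0$ has a layer on each side.

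\textbf{Step 1.} We show that if $S$ has a layer on its southeast side and lies within distance $2K^3M$ of $z$, then it has a layer on its northwest side once a bounded number of pieces is removed from each end. Exchanging the roles of the coordinates if necessary, assume that the given layer consists of copies of $B_j$.

List the horizontal and vertical pieces of $S$ in order as $H_1,V_1,\dots,H_n,V_n$. Let $P_i=H_i\cap V_i$ and $Q_i=V_i\cap H_{i+1}$. Call $H_i$ \emph{full} if it is lined on the north, and $V_i$ full if it is lined on the west. By Lemma \ref{l:arith}(3), the lining tiles are then copies of $A_j$ and of $B_j$ respectively.

Some tile has its lower right vertex at $P_i$. It cannot be both an $A$-tile and a $B$-tile, so $H_i$ and $V_i$ are not both full. On the other hand, one of $V_i$ and $H_{i+1}$ is full, since otherwise two tiles would overlap to the northwest of $Q_i$.

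If none of $H_2,\dots,H_n$ is full, then $V_1,\dots,V_{n-1}$ are full and we are done. So suppose that $H_{i+1}$ is full. By the previous paragraph, all later horizontal pieces are full. Moreover $Q_i$ is a knee, and its predecessor $y$ is a foot to the south of it. We claim that $y=P_i$.
\begin{itemize}
\item Suppose that $y$ is strictly between $P_i$ and $Q_i$. Then $y$ has a predecessor. By Lemma \ref{l:run}(1), $y$ is interior to the top side of a tile. So $V_i$ enters the interior of this tile, which is impossible.
\item Suppose that $y$ is strictly south of $P_i$. Then $P_i$ lies on the run of $y$, at a distance from $y$ which is a multiple of $m_0$. By Lemma \ref{l:run}(1), $P_i$ is interior to the right side of a tile. So $H_i$ enters the interior of this tile, which is impossible.
\end{itemize}
Thus $P_i$ is a foot. If $i\geq2$, the same argument shows that its predecessor is $Q_{i-1}$, so $H_i$ is full. By induction $H_2,\dots,H_n$ are all full.

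\textbf{Step 2.} The far boundary of a layer on the northwest side of $S$ is, apart from its ends, a translate of $S$. The translation is northwards by the height of $A_j$, or westwards by the width of $B_j$. This translate lies along sides of tiles and has a layer on its southeast side. So we can iterate Step 1.

We obtain staircases $S_0+\tau_s$, each with at most $Cs$ pieces removed at the ends, with a layer between consecutive ones. Each increment $\tau_{s+1}-\tau_s$ points north or west and has length between $M$ and $12M$. As $K=k^8$ and $k$ is large, we can continue for $s\leq Ck^7$, while keeping the $4k+4$ central pieces and staying within distance $2K^3M$ of $z$.

Since $z$ is $k^3$-good, the central pieces of $S_0$ have total length at most $Ck^7M$. They lead from a point southwest of the square $z+[-kM,kM]^2$ to a point northeast of it. Let $y$ be a cell of this square on the northwest side of $S_0$. The cell $y-\tau_s$ moves east or south by at least $M$ at each step. Hence it crosses one of the central pieces within $Ck^7$ steps. If this happens between times $s$ and $s+1$, then $y$ lies in the layer between $S_0+\tau_s$ and $S_0+\tau_{s+1}$. The cells on the southeast side are treated by rotating the argument through a half turn.
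\end{proof}

\begin{lemma}\label{l:unique}
Let $\mathcal S$ be one of the sets
\[\{A_1,B_1\},\quad\{A_2,B_2\},\quad\{A_1,A_2,A_3\},\quad\{B_1,B_2,B_3\},\]
and let $W$ be a box with sides at most $kM$. Let $\mathcal T$ and $\mathcal T'$ be coverings of $W$ by nonoverlapping tiles from $\mathcal S$, all of which meet $W$. If they have the same tiles among those not contained in $W$, then $\mathcal T=\mathcal T'$.
\end{lemma}
\begin{proof}
In the first three sets the heights are linearly independent as forms in $p,q,r$, and no two widths are proportional. In the fourth set the same holds with widths and heights exchanged. So we treat the first three. The \emph{type} of a tile is the box of which it is a copy.

In any column of $W$, the stacks of tiles of $\mathcal T$ and $\mathcal T'$ begin at the same height and end at the same height. Each has at most $k+2$ tiles. By Lemma \ref{l:arith}(2) they contain equally many tiles of each type.

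Let $T$ and $U$ be tiles, from either family, which meet a common column of $W$. Let $n_i(T,U)$ be the number of tiles of type $i$ below $U$ in its stack, minus the corresponding number for $T$. By Lemma \ref{l:arith}(2), this is determined by the difference between the heights of the bottoms of $T$ and $U$. In particular it does not depend on the column.

In each column, match $T\in\mathcal T$ of type $i$ with the tile $T'\in\mathcal T'$ of type $i$ for which $n_i(T,T')=0$. We claim that matched tiles have the same horizontal projection, so that the matching does not depend on the column. Tiles common to both families are matched with themselves. In the first column all other tiles start at the left side of $W$, so the claim holds there. On passing to the next column, matched pairs which continue stay matched, and all remaining tiles start in the new column. The claim follows by induction.

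Suppose that $\mathcal T\neq\mathcal T'$. Then some column contains an \emph{inverted pair}: tiles $T,U\in\mathcal T$ of types $i\neq j$ with $T$ below $U$ and $T'$ above $U'$. This condition is equivalent to
\[1\leq n_i(T,U)\leq n_i(U',U).\]
It implies $U\neq U'$, and similarly $T\neq T'$. So both tiles are contained in $W$.

Suppose that $T$ ends strictly to the west of the right side of $U$. In the column following $T$, there are at least $n_i(U',U)$ tiles of type $i$ below $U$. So one of them, say $T_1$, satisfies $n_i(T_1,U)=n_i(T,U)$, and $(T_1,U)$ is inverted. The tile $T_1$ starts exactly where $T$ ends, since in the previous column only $T$ has this value of $n_i(\cdot,U)$ among the tiles of type $i$. If instead $U$ ends first, the same argument, counting from the top, replaces $U$ by a tile of type $j$ starting where $U$ ends.

We can therefore follow the inverted pair eastwards until both tiles end together. Likewise we can follow it westwards until both start together. This gives an interval of length at most $kM$ which is a multiple of both widths, contradicting Lemma \ref{l:arith}(2).
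\end{proof}

\section{Non existence of mixing measures of large entropy}\label{s:proof}

\begin{proposition}\label{p:entropy}
If $\mu$ is flat along contours, then $M^2h(\mu)\leq C(\log k)/k$.
\end{proposition}
\begin{proof}
Let $W=[0,kM]^2$. Its \emph{boundary tiles} are the tiles which cover a cell of $W$ adjacent to the boundary. Call $W$ \emph{simple} if one of the following holds:
\begin{enumerate}
\item $W$ lies inside a single tile;
\item only copies of $A_1$ and $B_1$ meet $W$;
\item only copies of $A_2$ and $B_2$ meet $W$;
\item $W$ contains no corner and meets no copy of $E$.
\end{enumerate}

In each case, the number of the case and the boundary tiles determine the pattern on $W$. This is clear in case (1), and it is Lemma \ref{l:unique} in cases (2) and (3).

In case (4), the interface between $A$-tiles and $B$-tiles neither turns nor crosses itself inside $W$. Indeed, at such a point some tile has a vertex, and both adjacent quadrants are covered by tiles of the other letter. One of these also has a vertex there, which gives a corner. So $W$ splits into parallel strips, each covered by $A$-tiles only or by $B$-tiles only. The strips can be read off from the boundary tiles. A tile which meets a strip without being contained in it is a boundary tile. Now apply Lemma \ref{l:unique} to each strip.

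Suppose that $W$ is not simple. By Lemma \ref{l:propagate}, one of the following events occurs.
\begin{itemize}
\item A copy of $E$ meets $W$ without containing it. This has probability at most $Ck/M^2$.
\item $W$ contains a corner which is not $k^3$-good, is not $K$-good, or is mixed. By \eqref{eq:good} and Proposition \ref{p:mixed}, this has probability at most $Ck^2k^{-3}$.
\item Some corner within distance $2K^3M$ of $W$ has no predecessor. By \eqref{eq:nopred}, this has probability at most $CK^6/m=Ck^{-2}$.
\end{itemize}
Hence $W$ is simple with probability at least $1-C/k$.

There are at most $Ck$ boundary tiles. Each has at most $7(kM+M^3)^2\leq k^C$ possible types and positions. Given the boundary tiles, there are always at most $7^{k^2}$ patterns on $W$: at most $k^2$ further tiles are needed, and there are at most seven ways to cover the leftmost of the lowest uncovered cells. The Shannon entropy of the pattern on $W$ is therefore at most
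\[Ck\log k+\log5+(C/k)\,k^2\log7\leq Ck\log k.\]
It is also at least $k^2M^2h(\mu)$.
\end{proof}

\mainthm*
\begin{proof}
Take $\R=\R_k$. By Lemma \ref{l:lower} and Proposition \ref{p:entropy}, if $k$ is large then every measure which is flat along contours has entropy at most $\epsilon\,\htop(X(\R))$. Part (1) now follows from Proposition \ref{p:rigid}, applied to $c_1$ and $c_2$.

For part (2), let $F$ be a tileable box. Divide the plane into a grid of copies of $F$, tile them independently and uniformly, and shift the result by a uniformly chosen cell of $F$. This gives an invariant measure of entropy $\log N(F)/|F|$. Any two vertices of the grid are joined by one horizontal and one vertical segment along sides of tiles. So $|c_1|$ and $|c_2|$ are bounded, and the measure is flat along contours.
\end{proof}

\maincor*
\begin{proof}
Take the set from Theorem \ref{thm:main} with $\epsilon=1/2$, and multiply each box by $[0,1]^{d-2}$. The new set is coprime. Its tilings are arbitrary families of planar tilings indexed by $\Z^{d-2}$, so the topological entropy $h_*$ is unchanged.

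The marginal of a mixing measure on one plane is mixing, and so has entropy at most $h_*/2$. By subadditivity, the measure itself has entropy at most $h_*/2$. Hence the Bernoulli shift of entropy $3h_*/4$ is not isomorphic to any invariant measure on the tiling space.
\end{proof}

\section{When do tilings of boxes carry the full entropy?}\label{s:positive}

We use the planar case of the theorem of Greb\'ik, Ku\v{c}er\'ak and Thorat in the appendix to \cite{CT}. It states that if $\R$ is not $(a,b)$-obstructed for any $a,b>1$, then there is $k_0$ such that $\R$ tiles every box with both sides at least $k_0$. The device of piling tiles on the boundary of a pattern is taken from \cite[Section 6]{CT}, where it is used under a stronger arithmetic assumption.

\positivethm*
\begin{proof}
Let $D$ be the largest sidelength in $\R$, and let $L\geq k_0$ be a common multiple of the sidelengths. Fix $\ell$, let $n$ be a multiple of $\ell$, and put $n'=n(1+L/\ell)$.

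Given a tiling, stretch it as follows. For each $j$, lengthen by $L$ every tile which meets the column $[j\ell,j\ell+1]\times\mathbb R$, moving the other tiles apart. Do the same for rows. Then cut each enlarged tile into copies of the original tile. The pattern on $[0,n]^2$ becomes a pattern on $[0,n']^2$, from which it is recovered by deleting the inserted rows and columns.

Keep only the tiles which meet $[0,n']^2$. Those in the top row have uncovered top sides. At intervals of $\ell+L$ they include a \emph{floor}, that is, a group of adjacent tiles whose tops form a flat segment of length at least $k_0$.

A floor can absorb a neighbouring tile. Pile copies of that tile on it until its top is between $k_0$ and $k_0+D$ above the floor. Then fill the box above the floor up to the same height. The result is a longer floor. After each floor has absorbed a number of tiles bounded in terms of $\ell$ and $\R$, the top consists entirely of floors. One more box on each floor makes the top flat at height $n'+b$, where $b$ depends only on $\ell$ and $\R$.

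Flatten the bottom in the same way, and discard the tiles which do not meet $[0,n']\times[-b,n'+b]$. Now apply the same procedure to the left and right sides. There too, every tile is within bounded distance of a floor.

We have extended each stretched pattern to a tiling of one fixed box with sides $n'+O(1)$. Letting $n\to\infty$ gives
\[(1+L/\ell)^2\,\hb(\R)\geq\htop(X(\R)).\]
Finally let $\ell\to\infty$.
\end{proof}

\section{Open questions}\label{s:open}

\subsection{Tilings by bars}
Dominoes are obstructed and yet universal, so the converse of Theorem \ref{thm:positive} is false. Our example uses several obstructions at once, whereas tilings by two bars come with just one.
\begin{question}
Are tilings by $a\times1$ and $1\times b$ bars universal for all $a,b\geq2$?
\end{question}

\subsection{Recognizing universal sets of boxes}
By \cite{CT}, the existence of finitely dependent tilings of the plane depends only on a divisibility condition. Theorem \ref{thm:main} also uses linear relations between the sidelengths.
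\begin{question}
Is it decidable whether the tilings by a given finite set of boxes form a universal subshift?
\end{question}

\end{document}
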